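\documentclass[10pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\DD}{\mathcal D}
\newcommand{\VV}{\mathcal V}
\newcommand{\BB}{\mathcal B}
\newcommand{\NN}{\mathcal N}
\newcommand{\KK}{\mathcal K}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ee}{\mathbf e_3}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}

\title{\textbf{Lipschitz Continuation Criteria for Boundary Problems in\\ Compressible Ideal Magnetohydrodynamics}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

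\begin{abstract}
We consider 3D compressible ideal magnetohydrodynamics (MHD) with a perfectly conducting wall, a free surface, or a plasma-vacuum interface. These boundaries are characteristic and normal derivatives are lost, so Majda's continuation principle does not follow from the standard theory. We prove that breakdown is nevertheless detected at the Lipschitz level. At a wall, a solution remains smooth while its gradient is in $L^1_tL^\infty_x$, and a criterion of Beale--Kato--Majda type also holds. At a plasma-vacuum interface, it remains smooth while it is Lipschitz, the interface avoids the walls and the two magnetic fields are non-collinear. At a free surface, it suffices to control the gradient and the logarithmic derivatives of the Taylor coefficient along the flow and the field. No bound on the curvature is assumed. The proof uses a paraproduct calculus for differential forms, based on averaging along particle paths and magnetic field lines.
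\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We study the compressible ideal MHD equations
\begin{equation}\label{MHD}
\begin{cases}
\rho D_tu=B\cdot\nabla B-\nabla P,\qquad P:=p(\rho,S)+\frac12|B|^2,\\
D_t\rho+\rho\dive u=0,\qquad D_tS=0,\\
D_tB=B\cdot\nabla u-B\dive u,\qquad \dive B=0
\end{cases}
\end{equation}
in a region $\DD_t$ that moves with the fluid. The unknowns are the density $\rho>0$, the velocity $u$, the magnetic field $B$ and the entropy $S$, and $D_t=\p_t+u\cdot\nabla$. The pressure law $p$ is smooth on $(0,\infty)\times\R$, with $p_\rho>0$. Our question is what has to happen when a smooth solution stops being smooth.

\subsection{Boundary conditions and constraints}

The initial region $\DD_0$ is a smooth bounded domain in $\R^3$ or in $\T^2\times\R$. We write $n$ for the outer unit normal of $\DD_t$. The constraint $B\cdot n=0$ holds on all of $\p\DD_t$. Three kinds of boundary are considered.

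\paragraph{Perfectly conducting wall.} The boundary component is fixed, so $u\cdot n=0$ on it.

\paragraph{Free surface.} The component moves with the fluid, and
\begin{equation}\label{taylor}
P=0,\qquad a:=-\nabla_nP>0 .
\end{equation}
The inequality is the Rayleigh--Taylor sign condition.

\paragraph{Plasma-vacuum interface.} We use the setting of Secchi--Trakhinin \cite{ST}. The plasma occupies $\DD_t=\{\varphi(t,x')<x_3<1\}$, where $x'\in\T^2$, and $x_3=1$ is a wall. In $\VV_t=\{-1<x_3<\varphi(t,x')\}$ there is a vacuum field $H$ with
\begin{equation}\label{vac}
\begin{gathered}
\curl H=0,\quad \dive H=0\ \text{ in }\VV_t,\qquad H\times\ee=\mathfrak J\ \text{ on }\{x_3=-1\},\\
P=\tfrac12|H|^2,\quad H\cdot n=0\ \text{ on }\{x_3=\varphi\}.
\end{gathered}
\end{equation}
The surface current $\mathfrak J$ is given and smooth for all times.

\subsection{History and background}

\subsubsection{Background in physics}

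The wall and the plasma-vacuum interface are the basic models of magnetic confinement. The free surface describes an isolated conducting liquid. In each case the field is tangent to the boundary. Alfv\'en waves and slow waves can then travel along the boundary while oscillating rapidly across it. One would like to know whether they can create a singularity of a higher derivative before any gradient blows up.

\subsubsection{An overview of previous results}

\paragraph{Continuation without a boundary.} A smooth solution of a symmetric hyperbolic system persists while its values stay in a compact subset of the state space and its gradient is in $L^1_tL^\infty_x$; see Majda \cite{Majda}. For incompressible flow the gradient can be replaced by the vorticity \cite{BKM}, or by the vorticity and the current \cite{CKS}. Ferrari \cite{Ferrari} treated the incompressible Euler equations in a bounded domain.

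\paragraph{Compressible MHD with a boundary.} The linearized wall problem is ill-posed in the usual Sobolev spaces, by Ohno--Shirota \cite{OS}. The local theory is set in anisotropic spaces, in which a normal derivative counts twice \cite{Chen,Gues}. Local existence is due to Yanagisawa--Matsumura \cite{YM} and Secchi \cite{Secchi} for the wall, to Secchi--Trakhinin \cite{ST} for the plasma-vacuum interface with non-collinear fields, and to Trakhinin--Wang \cite{TW} for the free surface.

The closest result to ours is that of Lindblad--Zhang \cite{LZ}. For the free surface problem in a slab they proved estimates without loss of regularity and a continuation criterion \cite[Theorem 1.5]{LZ}. That criterion requires the Taylor sign condition and a bound on an anisotropic energy of order at least seven. We know of no earlier criterion at the Lipschitz level for any of the three problems in a curved geometry.

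\paragraph{Free-boundary fluids.} Christodoulou--Lindblad \cite{CL} controlled incompressible liquids by pointwise bounds on the velocity gradient, the curvature and second derivatives of the pressure. Refinements are in \cite{Ginsberg,WZZZ}. For compressible liquids without a magnetic field see \cite{LL,LuoZhang}. For incompressible MHD, Ifrim--Pineau--Tataru--Taylor \cite{IPTT} obtained a low regularity theory with a blow-up criterion, and Luo--Yang \cite{LY} treated the case with surface tension.

\subsection{Reformulation in Lagrangian coordinates and main results}

Let $\eta(t):\Omega\to\DD_t$ be the flow map, defined on a smooth reference domain. We regard all unknowns as functions of $(t,y)\in[0,T)\times\overline\Omega$, so that $D_t$ becomes $\p_t$. Put
\[
V=1/\rho,\qquad h=B/\rho,\qquad U=(u,h,V,S).
\]
The mass measure $d\mm=\eta^*(\rho\,dx)$ and the vector field $X=\eta^*(h\cdot\nabla)$ do not depend on $t$. This is the frozen-in law, used in the same way in \cite{GW,LZ}. The field $X$ is smooth and tangent to $\p\Omega$, and its flow preserves $\mm$ because $\dive B=0$. With $d$ the exterior derivative on $\Omega$, and wedge signs omitted, \eqref{MHD} gives
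\begin{equation}\label{Lag}
\p_t\eta=u,\quad X\eta=h,\quad V\,d\mm=d\eta^1d\eta^2d\eta^3,\quad
R\cdot d\eta+V\,dP=0,\quad R:=\p_tu-XB .
\end{equation}

Throughout, $T<\infty$ and $(\eta,U)\in C^\infty([0,T)\times\overline\Omega)$. In the plasma-vacuum problem $\varphi$ and $H$ are also smooth for $t<T$. We call the solution \emph{regular at $T$} if all these functions extend smoothly to $t=T$.

\begin{thm}[Walls and free surfaces]\label{T1}
Suppose that each component of $\p\DD_t$ is a wall or a free surface, and let $\Gamma_t$ be the union of the free surfaces. Define
\begin{equation}\label{control}
\BB(t)=1+\|\nabla(\rho,u,B,S)\|_{L^\infty(\DD_t)}+\|(D_t\log a,\ B\cdot\nabla\log a)\|_{L^\infty(\Gamma_t)} .
\end{equation}
If $\int_0^T\BB\,dt<\infty$, then the solution is regular at $T$, the map $\eta(T)$ is an immersion, and $a(T)>0$.
\end{thm}

When there is no free surface the last term in \eqref{control} is absent, and the theorem is Majda's principle in an arbitrary smooth bounded domain. When there is one, nothing is assumed about its curvature or its injectivity radius.

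\begin{thm}[Plasma-vacuum interfaces]\label{T2}
Consider the problem \eqref{vac}. Suppose that $\nabla(\rho,u,B,S)$ and the Eulerian fields $H,\p_tH,\nabla H$ are bounded for $0\le t<T$. Suppose also that for some $c_0>0$,
\begin{equation}\label{noncol}
|\varphi|\le1-c_0,\qquad |(B\times H)\cdot\ee|\ge c_0\ \text{ on }\{x_3=\varphi\}.
\end{equation}
Then the solution is regular at $T$.
\end{thm}

The second condition in \eqref{noncol} is the non-collinearity condition in the form \cite[(23)]{ST}.

\begin{thm}[Criterion of Beale--Kato--Majda type]\label{T3}
Suppose that the whole boundary is a wall and that $u,B$ are bounded. Let
\[
\mathcal W(t)=1+\|(\curl u,\ \curl B,\ \dive u,\ \nabla\rho,\ \nabla S)\|_{L^\infty}.
\]
If $\int_0^T\mathcal W\log\mathcal W\,dt<\infty$, then the solution is regular at $T$.
\end{thm}

\begin{rmk}[Continuation past $T$]
The proofs use no existence theorem. The limit at time $T$ is smooth and satisfies the compatibility conditions of every order, so the local theories quoted above can be restarted from it within their ranges of validity. For example, in the setting of \cite{LZ} all the energies of that paper stay bounded and the Taylor sign persists. By \cite[Theorem 1.5]{LZ} the solution then continues smoothly beyond $T$. In a general geometry $\eta(T)$ may fail to be injective. By Theorem \ref{T1}, the solution is smooth up to such a self-contact if $\BB$ is integrable.
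\end{rmk}

\begin{rmk}[Scope]
The integral of $\BB-1$ is invariant under dilations of $(t,x)$. Its boundary term corresponds to the bound on $\nabla_nD_tp$ in \cite{CL} and to the bound on $(D_t\pm B\cdot\nabla)P$ in $W^{1,\infty}$ in \cite{IPTT}. We do not know whether it can be replaced by a lower bound for $a$. We also do not know whether the logarithm in Theorem \ref{T3} can be removed.
\end{rmk}

\paragraph{Organization of the paper.} Section \ref{S2} describes the method and Section \ref{S3} develops the calculus. Sections \ref{S4} and \ref{S5} treat walls and free surfaces, and Section \ref{S6} treats the plasma-vacuum interface. In Section \ref{S7} we close the estimates, recover the spatial derivatives and prove the theorems.

\paragraph{List of notations.}
\begin{itemize}\setlength{\itemsep}{0pt}
\item $\|\cdot\|$ is the norm of $L^2(\Omega,d\mm)$, and $|\cdot|_s$ is the norm of $H^s(\p\Omega)$.
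\item $O(r)$ is a form of norm at most $Cr$, or a number of modulus at most $Cr$. The symbol $O_\Gamma(r)$ refers to the $L^2$ norm on the free part $\Gamma$ of $\p\Omega$.
\item $\nabla$, $\p_i$, $\dive$ and $\curl$ are Eulerian derivatives, and $dx=d\eta^1d\eta^2d\eta^3$.
\item $\iota_Y=Y^1d\eta^2d\eta^3+Y^2d\eta^3d\eta^1+Y^3d\eta^1d\eta^2$. Thus $d\iota_Y=\dive Y\,dx$ and $\iota_Y\,dv=Y\cdot\nabla v\,dx$. The pull-back of $\iota_Y$ to the boundary is $Y\cdot n\,dA$.
\item $Z=(\p_t,X)$, where $X$ acts on forms as a Lie derivative. These two operators commute.
\item $\Delta$ denotes the blocks defined in Section \ref{S3}, and never the Laplacian.
\end{itemize}

\section{Strategy of the proof}\label{S2}

\subsection{Choice of the derivatives}

If a general tangential field $\bar\p$ is commuted $m$ times with the system, one meets the product $\bar\p u_n\,\bar\p^{m-1}\p_nU$. The usual estimate trades $\p_n$ for a weighted derivative, at the price of $\|\bar\p\p_nu_n\|_{L^\infty}$. This is one derivative more than we have.

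We therefore start with only the two directions $Z$. They differ from other tangential fields in that $Z\eta=(u,h)$ is Lipschitz. We localize in frequency by averaging along their flows at a scale $\eps$, using past times only.

\subsection{Null structure and the good unknown}

The equations \eqref{Lag} are made of exterior products, and our averages commute with $d$. We decompose each product into paraproducts in the sense of Bony \cite{Bony}. Whenever $d$ falls on the high-frequency factor, we move it to another factor at the cost of an exact form. In the momentum equation this produces the good unknown of Alinhac \cite{Alinhac}, together with all its lower order corrections. No spatial derivative of a high-frequency factor remains in the interior errors.

\subsection{Boundary estimates}

At a wall the exact forms can be chosen so that the boundary integral vanishes. At a free surface the boundary integral gives the Taylor energy, with errors that contain the tangential displacement. Those errors are controlled by one div-curl estimate. At a plasma-vacuum interface we fold the vacuum onto the reference domain of the plasma. We then split the form that annihilates the interface into an exact part and a more regular part.

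\subsection{Recovery of the spatial derivatives}

Once all $Z$-derivatives are bounded, the total pressure and the divergences are one derivative smoother than before. The vorticity and the current solve a one-dimensional hyperbolic system along each field line. The structure of the Lorentz force used here is related to the one exploited by Wang--Zhang \cite{WZ}. Schauder estimates and interpolation then give all spatial derivatives.

\section{Preliminary lemmas}\label{S3}

Until Section \ref{S73} we assume the hypotheses of Theorem \ref{T1} or of Theorem \ref{T2}. In the second case $\BB$ is taken to be a constant. We integrate in turn the equations for $S$, $\log V$, $h$, $u$ and $\nabla_y\eta$. This shows that $U$ stays in a compact set on which $V>0$, and that $\nabla_y\eta$ and its inverse are bounded and converge uniformly as $t\to T$. Moreover
\begin{equation}\label{basic}
|ZU|+|dU|\le C\BB(t).
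\end{equation}
In $\T^2\times\R$ we use a lift of $\eta$. Only derivatives of $\eta$, differences of $\eta$ and periodic functions of $\eta$ will occur.

\subsection{Averages and blocks}

Let $\Phi_r$ be the flow of $X$. For a time-dependent form $f$ put $f^\theta(t)=\Phi_{\theta_2}^*f(t-\theta_1)$. An \emph{average} at scale $\eps$ is an operator
\[
f\mapsto\int\mathsf k(\theta)f^{\eps\theta}\,d\theta,\qquad \mathsf k\in C_c^\infty((0,1)^2).
\]
Averages commute with each other, with $d$, with $Z$, and with pull-back to a component of $\p\Omega$. If $A$ is an average, so are the components of $\eps ZA$.

Fix an integer $m\ge4$ and put $L=3m+6$. Let $M_\eps$ be an average whose kernel has integral one and vanishing moments of orders $1,\dots,L$. We write $\bar f=M_\eps f$. A \emph{block} is an operator
\[
\Delta=(\eps Z)^IM_\eps,\qquad |I|\ge L,\quad 0<\eps\le\eps_0:=T/200 .
\]
Define
\begin{equation}\label{N0}
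\NN_0(t)=1+\sup\big\{\eps^{-m}\|\Delta U(t')\|:\ |I|=L,\ \eps\le\eps_0,\ T/10\le t'\le t\big\}.
\end{equation}
A second nondecreasing quantity $\NN_1(t)$ is defined in \eqref{N1f} when there is a free surface, and in \eqref{N1v} for the plasma-vacuum problem. It is zero when there are only walls. Both quantities are finite for $t<T$. We set
\[
\NN=\NN_0+\NN_1,\quad e=\NN(t)\eps^m,\quad e_0=\NN_0(t)\eps^m,\quad
\beta=\int_{t-10\eps}^t\BB,\quad b=\BB(t)+\beta/\eps .
\]
Note that $\eps\le\beta\le C$.

Constants $C$ may depend on $m$, on $\int_0^T\BB$ and on the solution, but not on $t$ or $\eps$. For $t\le T/2$ the estimates below on functions of the solution hold by smoothness. So they need proof only for $t\ge T/2$, where no average reaches the initial time.

Later we fix $t_0\in(T/2,T)$ and $\eps_1\le\eps_0$, and put $\delta=\int_{t_0-10\eps_1}^T\BB$. We can make $\delta$ as small as we like, and
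\begin{equation}\label{delta}
\beta\le\delta,\qquad\int_{t_0}^Tb\,dt\le11\delta\qquad\text{for }t\ge t_0,\ \eps\le\eps_1 .
\end{equation}
Constants that may depend on $t_0$ and $\eps_1$ are written $C_*$.

We call a form $f$ \emph{slow} if $|f|\le C$ and $|Zf|\le C\BB(t)$. Examples are $d\eta$ and smooth functions of $U$. For a slow form,
\begin{equation}\label{slow}
|f^{\eps\theta}-f|+|f-\bar f|+|(\eps Z)^\gamma\bar f|\le C\beta\qquad(\theta\in[0,1]^2,\ \gamma\ne0).
\end{equation}
To bound the first term, move in time to some $t'\in[t-\eps,t]$ with $\BB(t')\le\beta/\eps$, move along $X$ at that time, and move in time again. The other two bounds follow from the first. The window in $\beta$ is long enough that \eqref{slow} holds, with the same $\beta$, at all times in $[t-2\eps,t]$.

We say that $f$ has \emph{order $k$} if
\[
\|f-\bar f\|+\|(\eps Z)^\gamma\bar f\|\le C_\gamma\,\eps^ke\qquad\text{for all }|\gamma|\ge m+2 .
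\]
The forms on the left are called the \emph{high parts} of $f$.

\begin{lem}\label{repro}
Let $-2\le k\le1$ and $l\in\{L,L+1\}$. Suppose that $\int_0^T\|f\|_{L^\infty}dt<\infty$ and that $\|(\eps Z)^I\bar f\|\le C\eps^ke$ for all $|I|=l$. Then $f$ has order $k$ and $Zf$ has order $k-1$. If $k=0$ and $f$ is bounded, then also
\begin{equation}\label{GN}
\|(\eps Z)^\gamma\bar f\|_{L^{2/r}}\le Ce^r\qquad\text{for }0<r\le1,\ |\gamma|>mr .
\end{equation}
\end{lem}

\begin{proof}
We use a reproducing formula with one-sided kernels, as in Rychkov \cite{Rychkov}. The kernel of $\mu\p_\mu M_\mu$ has vanishing moments of orders $0,\dots,L$. It is therefore a sum of $l$-th derivatives of functions in $C_c^\infty((0,1)^2)$. Since $\p_\mu M_\mu^2=2M_\mu\p_\mu M_\mu$, there are averages $A_{I,\mu}$ at scale $\mu$ such that
\begin{equation}\label{calderon}
f=f_*+\int_0^{\eps_0}f_\mu\frac{d\mu}\mu,\qquad f_*=M_{\eps_0}^2f,\qquad
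f_\mu=\sum_{|I|=l}A_{I,\mu}(\mu Z)^IM_\mu f .
\end{equation}
All $Z^\gamma f_*$ are bounded, so $f_*$ has order $k$. Also $\|(\mu Z)^\gamma f_\mu\|\le C_\gamma\NN\mu^{m+k}$ for every $\gamma$.

For $\mu\le\eps$ we use that averages are bounded operators. For $\mu\ge\eps$ we let the derivatives fall on $f_\mu$, which gains $(\eps/\mu)^{|\gamma|}$. For $1-M_\eps$ Taylor's formula gains $(\eps/\mu)^L$. Since $0<m+k<m+2$, both integrals in $\mu$ are at most $C\NN\eps^{m+k}$. The same argument applies to $Zf_\mu$, because $m+k-1>0$.

If $f$ is bounded and $k=0$, H\"older's inequality gives $\|(\mu Z)^\gamma f_\mu\|_{L^{2/r}}\le C(\NN\mu^m)^r$. The same summation proves \eqref{GN}.
\end{proof}

\begin{lem}\label{comp}
Let $W$ be a slow vector function that satisfies the hypothesis of Lemma \ref{repro} with $k=0$, and let $F$ be smooth. Then
\[
\Delta F(W)=F'(W)\Delta W+O(\min(\beta,1)\,e).
\]
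In particular $F(W)$ has order $0$.
\end{lem}

\begin{proof}
Cut $F$ off away from the range of $W$. Since $W$ is bounded, \eqref{slow} holds for $W$ with $\beta'=\min(\beta,1)$ in place of $\beta$. We have $F(W)-F(\bar W)=F'(W)(W-\bar W)+O(\beta'e)$. Taking the slow factor out of the average gives
\[
\Delta\big(F(W)-F(\bar W)\big)=F'(W)\Delta(W-\bar W)+O(\beta'e).
\]
By the chain rule, $(\eps Z)^IF(\bar W)$ equals $F'(\bar W)(\eps Z)^I\bar W$ plus bounded multiples of products of at least two factors $(\eps Z)^{\gamma_i}\bar W$, with $\gamma_i\neq 0$ and $\sum\gamma_i=I$. Bound a factor with the smallest $|\gamma_i|$ by $C\beta'$. The other lengths add up to some $l'\ge L/2>m$. Estimate those factors by \eqref{GN} with $r_i=|\gamma_i|/l'$. Each product is then $O(\beta'e)$. Applying $M_\eps$, we get $\Delta F(\bar W)=F'(W)\Delta\bar W+O(\beta'e)$.
\end{proof}

By these lemmas $U$, $B$ and $P$ have order $0$, and $R$ has order $-1$. Since $Z\eta=(u,h)$, Lemma \ref{repro} with $l=L+1$ shows that $\eta$ has order $1$. So does any smooth function $\phi(\eta)$, because $Z\phi(\eta)$ is a smooth function of $(\eta,U)$. All of this holds with $e_0$ in place of $e$. Time-independent smooth forms, such as $S$ and $dS$, have high parts $O(\eps^{m+2})$.

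\subsection{Paraproducts of forms}

For a product of $j\le3$ forms, we mark one factor by underlining it and define
\begin{align*}
[f_1\cdots\ul{f_i}\cdots f_j]={}&\Delta\big(\bar f_1\cdots\bar f_{i-1}\,(f_i-\bar f_i)\,f_{i+1}\cdots f_j\big)\\
&+M_\eps\sum\frac{I!}{\gamma_1!\cdots\gamma_j!}\,(\eps Z)^{\gamma_1}\bar f_1\cdots(\eps Z)^{\gamma_j}\bar f_j .
\end{align*}
The sum runs over those $\gamma_1+\dots+\gamma_j=I$ for which $i$ is the first index with the largest $|\gamma_i|$. Then $|\gamma_i|\ge L/3=m+2$. So every term is an average of a high part of $f_i$ multiplied by \emph{low factors}. A low factor has the form $(\eps Z)^\gamma\bar f_l$, or $f_l$ itself with $l>i$.

\begin{lem}\label{rules}
\begin{enumerate}\setlength{\itemsep}{0pt}
\item[(a)] $\Delta(f_1\cdots f_j)=\sum_i[f_1\cdots\ul{f_i}\cdots f_j]$.
\item[(b)] Brackets are multilinear, obey the Leibniz rule for $d$, and commute with pull-back to a boundary component. A bracket pulls back to zero if one factor does, or if the underlined factor is a function that is constant there.
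\item[(c)] If $f_i$ has order $k$ and the other factors are slow, then
\[
[f_1\cdots\ul{f_i}\cdots f_j]=f_1\cdots\Delta f_i\cdots f_j+O(\beta\eps^ke).
\]
\item[(d)] Let $f_i$ have order $k$. If one other factor is bounded by $C\BB(t)$ and the rest are bounded, the bracket is $O(\beta\eps^{k-1}e)$. If instead that factor is $dR$ and precedes $f_i$, the bracket is $O(\beta\eps^{k-2}e)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows by telescoping and the Leibniz rule for $Z$. Part (b) holds because $d$ and pull-back commute with $Z$ and with averages.

For (c), the terms with $\gamma_l\neq0$ for some $l\ne i$ are $O(\beta\eps^ke)$ by \eqref{slow}. In the two remaining terms, take the slow factors out of the average at the same cost. What is left is $\Delta(f_i-\bar f_i)+\Delta\bar f_i=\Delta f_i$.

For (d), any average of a form bounded by $C\BB$ is bounded by $C\beta/\eps$. Since $dR$ is a $Z$-derivative of such forms, its averages are bounded by $C\beta/\eps^2$.
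\end{proof}

\subsection{The good unknown and the interior energy}

For $|I|=L$ define
\[
E_0=\frac12\int_\Omega\Big(|\Delta u|^2+\rho\,|\Delta h-B\Delta V|^2+\rho^2p_\rho\,|\Delta V|^2\Big)d\mm .
\]
This is comparable to $\|\Delta(u,h,V)\|^2$.

\begin{lem}\label{good}
For any block, the function $q=[R\cdot\ul\eta]+[V\ul P]$ satisfies
\begin{equation}\label{mom}
\Delta R\cdot d\eta+dq=O(\beta e/\eps),\qquad q=V\Delta P+O(\beta e).
\end{equation}
For $|I|=L$,
\begin{equation}\label{E0}
\frac{dE_0}{dt}=\int_\Omega\big(\Delta R\cdot\Delta u-\Delta P\,\p_t\Delta V\big)\,d\mm+O(be^2).
\end{equation}
\end{lem}

\begin{proof}
Apply $\Delta$ to $R\cdot d\eta+V\,dP=0$. By (a) and (b),
\[
[\ul R\cdot d\eta]-[dR\cdot\ul\eta]+[\ul V\,dP]-[dV\,\ul P]+dq=0 .
\]
By (c) the first term is $\Delta R\cdot d\eta+O(\beta e/\eps)$. By (d) the next three are $O(\beta e/\eps)$. Likewise $[R\cdot\ul\eta]=O(\beta e)$ and $[V\ul P]=V\Delta P+O(\beta e)$. This proves \eqref{mom}.

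We have $B=h/V$ and $P=p(1/V,S)+|h|^2/(2V^2)$. The Jacobian matrix $\mathsf H$ of $(h,V)\mapsto(B,-P)$ is symmetric and slow, and its quadratic form is the one appearing in $E_0$. Lemma \ref{comp} gives $(\Delta B,-\Delta P)=\mathsf H(\Delta h,\Delta V)+O(\beta e)$. Since $\p_t\Delta U=O(e/\eps)$,
\[
\frac{dE_0}{dt}=\int_\Omega\big(\Delta u\cdot\p_t\Delta u+\Delta B\cdot\p_t\Delta h-\Delta P\,\p_t\Delta V\big)d\mm+O(be^2).
\]
Now use $\p_th=Xu$ and integrate $X$ by parts.
\end{proof}

We shall pair \eqref{mom} with $2$-forms $\sigma=O(e)$ such that $d\sigma=O(e/\eps)$. Multiply by $\sigma/V$ and apply Stokes' theorem. Using $|dV|\le C\BB$, we obtain
\begin{equation}\label{pair}
\int_\Omega V^{-1}(\Delta R\cdot d\eta)\,\sigma-\int_\Omega\Delta P\,d\sigma+\int_{\p\Omega}V^{-1}q\,\sigma=O(be^2).
\end{equation}

\section{Control of the derivatives along the flow and the field}\label{S4}

In this section and the next we are in the setting of Theorem \ref{T1}. If there is a free surface, define
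\begin{equation}\label{N1f}
\NN_1(t)=\sup\big\{\eps^{2-m}\|\Delta\,d(u,h)(t')\|:\ |I|=L,\ \eps\le\eps_0,\ T/10\le t'\le t\big\}.
\end{equation}
By Lemma \ref{repro}, $du$ and $dh$ then have order $-2$, and $d\eta$ has order $-1$. We recall the trace inequalities $|g|_0^2\le C\|g\|\|g\|_{H^1}$ and $|g|_{1/2}\le C\|g\|_{H^1}$. They show that the high parts $g$ of $\eta$ and $g'$ of $u$ satisfy
\begin{equation}\label{traces}
|g|_0\le Ce,\qquad|g|_{1/2}\le Ce/\eps,\qquad|g'|_0\le Ce/\eps .
\end{equation}
By \eqref{control}, $a$ is bounded above and below and is slow on $\Gamma$. The normal $n$ is a smooth function of $\nabla_y\eta$ and $y$, so it is slow too. Hence
\begin{equation}\label{Ran}
R=-V\nabla P=Va\,n\quad\text{is slow on }\Gamma .
\end{equation}

\begin{prop}\label{Pwall}
For $|I|=L$, the energy $E=E_0+\frac12\int_\Gamma a\,(n\cdot\Delta\eta)^2dA$ satisfies $|dE/dt|\le Cbe^2$.
\end{prop}

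\begin{proof}
\emph{Construction of the flux.} Let $f$ be a smooth function of $(\eta,u)$, and let $g_1,g_2$ be smooth functions of $\eta$. Put
\[
\mathbf D(f,g_1,g_2)=[\ul f\,dg_1dg_2]-[df\,\ul{g_1}\,dg_2]+[df\,dg_1\,\ul{g_2}].
\]
Lemma \ref{rules} gives
\begin{equation}\label{Dform}
\begin{gathered}
\Delta(f\,dg_1dg_2)=\mathbf D+d\big([f\,\ul{g_1}\,dg_2]-[f\,dg_1\,\ul{g_2}]\big),\\
\mathbf D=\Delta f\,dg_1dg_2+O(\beta e).
\end{gathered}
\end{equation}
Moreover $\mathbf D$ pulls back to zero on any boundary component where $f=0$ or $g_1=0$.

Apply $\mathbf D$ to the three terms of $\iota_u$ and call the sum $\sigma_1$. Since $d\iota_u=\p_tV\,d\mm$,
\begin{equation}\label{sigma}
\sigma_1=\iota_{\Delta u}+O(\beta e),\qquad d\sigma_1=\p_t\Delta V\,d\mm .
\end{equation}

Next choose a smooth function $\phi(x)$ that vanishes on the walls and has unit gradient there. Put $\ell=\nabla\phi(\eta)$. Then
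\[
\iota_u=d\phi(\eta)\,\big((u\times\ell)\cdot d\eta\big)+\iota_{u'},\qquad u'=(1-|\ell|^2)u+(u\cdot\ell)\ell ,
\]
and $u'=0$ on the walls. Apply $\mathbf D$ to each term of this expression and call the sum $\sigma_2$. It pulls back to zero on the walls. The coefficients are linear in $u$, and $\Delta\eta=O(\eps e)$. So Lemma \ref{comp} shows that $\sigma_2$ also satisfies \eqref{sigma}.

Take a fixed cutoff $\zeta(y)$ equal to $1$ near $\Gamma$ and to $0$ near the walls, and let $\sigma=\zeta\sigma_1+(1-\zeta)\sigma_2$. Then $\sigma=\iota_{\Delta u}+O(\beta e)$ and $d\sigma=\p_t\Delta V\,d\mm+O(\beta e)$. From \eqref{E0} and \eqref{pair},
\begin{equation}\label{Ebd}
\frac{dE_0}{dt}+\int_\Gamma V^{-1}q\,\sigma_1=O(be^2).
\end{equation}
If there are only walls, the proof is complete.

\emph{The free surface.} On $\Gamma$ we have $P=0$, so $q=[R\cdot\ul\eta]$. The proof of Lemma \ref{rules}(c) and (d) applies on $\Gamma$. With \eqref{traces} and \eqref{Ran} it gives
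\[
q=Va\,(n\cdot\Delta\eta)+O_\Gamma(\beta e),\qquad\sigma_1=(n\cdot\Delta u)\,dA+O_\Gamma(\beta e/\eps).
\]
The boundary integral in \eqref{Ebd} is therefore $\int_\Gamma a\,(n\cdot\Delta\eta)(n\cdot\p_t\Delta\eta)\,dA+O(be^2)$. Since $a$, $n$ and $dA$ are slow, this is the time derivative of the boundary term in $E$, up to $O(be^2)$.
\end{proof}

\section{Control of one spatial derivative}\label{S5}

Here we assume that there is a free surface and estimate $\NN_1$.

\begin{prop}\label{PN1}
If $\delta$ is small, then for $t\ge t_0$, $\eps\le\eps_1$ and $|I|=L$,
\[
\eps^{2-m}\|\Delta\,d(u,h)\|\le C_*+C\NN_0+C\delta^{1/2}\NN .
\]
\end{prop}

\subsection{The curl estimate}

Since $p_\rho>0$, the total pressure is strictly increasing in $\rho$ for fixed $(h,S)$. So $V$ and $B$ are smooth functions of $(h,P,S)$. Differentiating $P=p+\frac12\rho^2|h|^2$ and $B=\rho h$, we find
\begin{equation}\label{dB}
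dB=K\,dh+K_1\,dP+K_2\,dS,\qquad K=\rho\,\mathrm{Id}-\kappa\,B\otimes B,\qquad\kappa=\frac{\rho}{\rho p_\rho+|B|^2},
\end{equation}
with smooth vector functions $K_1(U)$ and $K_2(U)$. For any vector field $z$ we have $B_k\nabla z_k=B\times\curl z+B\cdot\nabla z$. Hence, with the coefficient $K$ not differentiated,
\begin{equation}\label{curlK}
\big(\epsilon_{ijk}K_{kl}\p_jz_l\big)_i=\KK\curl z-\kappa\rho\,Xz\times B,\qquad \KK w:=\rho w-\kappa(B\times w)\times B .
\end{equation}
The matrix $\KK$ is symmetric. It has the eigenvalue $\rho$ along $B$ and the eigenvalue $\rho-\kappa|B|^2>0$ on $B^\perp$.

Apply Lemma \ref{rules} to $dP=-\rho R\cdot d\eta$. The three brackets are $O(\beta e/\eps)$, $O(e/\eps)$ and $O(\beta e/\eps^2)$. Thus $\Delta\,dP=O(\beta e/\eps^2)$, and $dP$ has order $-2$. Applying the same lemma to \eqref{dB} gives, for every block,
\begin{equation}\label{DdB}
\Delta\,dB=K\,\Delta\,dh+O(\beta e/\eps^2).
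\end{equation}
A similar formula holds for $dV$. So $dB$ and $dV$ have order $-2$, and $dR$ has order $-3$.

The exterior derivative of the momentum equation is $dR\cdot d\eta+dV\,dP=0$. Apply $\Delta$ to it. By Lemma \ref{rules}, $[\ul{dR}\cdot d\eta]=d\Delta R\cdot d\eta+O(\beta e/\eps^3)$, and the other three brackets are $O(\beta e/\eps^3)$. That is,
\begin{equation}\label{curlR}
\curl\big(\p_t\Delta u-X\Delta B\big)=O(be/\eps^2).
\end{equation}

Let $|I|=L$, $\omega_1=\curl\Delta u$ and $\omega_2=\curl\Delta h$. Both are $O(e/\eps^2)$. Use \eqref{DdB} for the block $\eps X\Delta$, and \eqref{curlK} with $z=X\Delta h$, noting that $Xz=O(e/\eps^2)$. The commutator of $Z$ and $\nabla$ is bounded by $C\BB|\nabla\cdot|$. So \eqref{curlR} and $\p_th=Xu$ become
\[
\p_t\omega_1-\KK X\omega_2=O(be/\eps^2),\qquad\p_t\omega_2-X\omega_1=O(be/\eps^2).
\]
It follows that $\frac d{dt}\int(|\omega_1|^2+\omega_2\cdot\KK\omega_2)\,d\mm=O(be^2/\eps^4)$. By \eqref{delta} and the smoothness of the solution at $t_0$,
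\begin{equation}\label{curlbd}
\|\omega_1\|+\|\omega_2\|\le(C_*+C\delta^{1/2}\NN)\,\eps^{m-2}.
\end{equation}

\subsection{The elliptic estimate}

On $\p\Omega$ let $\ell=R$ on the free surfaces and $\ell=\nabla\phi(\eta)$ on the walls. This is a slow normal field, bounded away from zero. It has a continuous limit $\ell(T)$.

For a function $c$ on $\p\Omega$ with $|c|\le A_0$ and Lipschitz constant $A_1$, we shall use
\begin{equation}\label{mult}
|cg|_{1/2}\le CA_0|g|_{1/2}+C(A_0A_1)^{1/2}|g|_0 .
\end{equation}
This follows from the Gagliardo form of the norm and from $\int_0^\infty\min(A_0,A_1r)^2r^{-2}dr=2A_0A_1$.

\begin{lem}\label{oblique}
There is $\delta_0>0$ with the following property. Let $t\ge T-\delta_0$, and let $\tilde\ell$ have Lipschitz constant $A$ and satisfy $|\tilde\ell-\ell(T)|\le\delta_0$. Then every vector field $v$ satisfies
\[
\|\nabla v\|\le C\big(\|\dive v\|+\|\curl v\|+|\tilde\ell\cdot v|_{1/2}+A^{1/2}|v|_0+\|v\|\big).
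\]
\end{lem}

\begin{proof}
In a flat half-space, integration by parts shows that $\|\nabla v\|^2-\|\dive v\|^2-\|\curl v\|^2$ is, up to sign, twice the boundary integral of $v_3(\p_1v_1+\p_2v_2)$. Hence
\[
\|\nabla v\|\le C\big(\|\dive v\|+\|\curl v\|+|v_3|_{1/2}\big).
\]
Near $y_0\in\p\Omega$, flatten $\p\Omega$ and freeze the coefficients of $\dive$ and $\curl$ at $(T,y_0)$. After a linear change of variables we are in the flat case, with normal parallel to $\ell(T,y_0)$.

The functions $\nabla_y\eta$ and $\ell$ are continuous up to $t=T$. So on a small patch, and for small $\delta_0$, the change in the coefficients is uniformly small and can be absorbed. The term $(\tilde\ell-\ell(T,y_0))\cdot v$ is estimated by \eqref{mult} with $A_0$ small. Interior patches are treated in the same way, and a finite partition of unity completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PN1}]
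Let $\Delta'$ be $\eps\p_t\Delta$ or $\eps X\Delta$, and let $v=\Delta'\eta$. Thus $v=\eps\Delta u$ or $v=\eps\Delta h$, and $\curl v$ is bounded by \eqref{curlbd}. In this proof all brackets are formed with $\Delta'$. Applying $\Delta'$ to $V\,d\mm=d\eta^1d\eta^2d\eta^3$ gives
\[
\dive v=O(e+\beta e/\eps)=O(\beta e/\eps).
\]

On a free surface, $[\ell\cdot\ul\eta]$ is the trace of $q$. By \eqref{mom} and $\|\Delta'R\|\le Ce_0/\eps$, we have $\|q\|_{H^1}\le C(e_0+\beta e)/\eps$. On a wall, $[\ell\cdot\ul\eta]$ is the trace of $q_w=[\ell\cdot\ul\eta]-\Delta'\phi(\eta)$. This function satisfies $q_w=O(\eps e)$ and $dq_w=[d\ell\cdot\ul\eta]-[\ul\ell\cdot d\eta]=O(e)$. In both cases
\[
\big|[\ell\cdot\ul\eta]\big|_{1/2}\le C(e_0+\beta e)/\eps .
\]

The difference $[\ell\cdot\ul\eta]-\bar\ell\cdot v$ is a finite sum of integrals in $\theta$ of products $c\cdot g^{\eps\theta}$. Here $g$ is a high part of $\eta$. The coefficient $c$ is $\bar\ell^{\,\eps\theta}-\bar\ell$, or $((\eps Z)^\gamma\bar\ell)^{\eps\theta}$ with $\gamma\ne0$. On $\p\Omega$ we have $|c|\le C\beta$ because $\ell$ is slow there. The Lipschitz constants of $c$ and $\bar\ell$ are at most $C\beta/\eps^2$, by the bound on the averages of $dR$. By \eqref{mult} and \eqref{traces}, the difference has $H^{1/2}$ norm at most $C\beta e/\eps$.

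For small $\delta$, Lemma \ref{oblique} applies with $\tilde\ell=\bar\ell$ and $A=C\beta/\eps^2$. Since $|v|_0\le Ce$, we get
\[
\|\nabla v\|\le\big(C_*+C\NN_0+C\delta^{1/2}\NN\big)\eps^{m-1}.\qedhere
\]
\end{proof}

\section{Control of the plasma-vacuum interface}\label{S6}

We now assume the hypotheses of Theorem \ref{T2}. Then $\BB$ is constant and $\beta$ is comparable to $\eps$. A prime on a vector denotes its horizontal part.

\subsection{Folding the vacuum}

On the interface $B\times H$ is normal, so
\begin{equation}\label{slope}
\nabla'\varphi=-(B\times H)'/(B\times H)_3 .
\end{equation}
By \eqref{noncol}, $\nabla'\varphi$ is bounded, and therefore Lipschitz.

Move the origin of time close to $T$, and choose $\Omega=\T^2\times(0,1)$ with $\eta(0,y)=(y',\varphi+(1-\varphi)y_3)$. Let $\Gamma_0=\{y_3=0\}$ and $\Gamma_1=\{y_3=1\}$. Define
\[
\eta_-=\eta-2y_3\ee .
\]
At the new initial time $\det\nabla_y\eta_-=-(1+\varphi)\le-c_0$. Since $\nabla_y\eta$ is Lipschitz in time, this determinant stays below $-c_0/2$ if the remaining interval is short. The map $\eta_-\circ\eta^{-1}$ then preserves each vertical line and is decreasing on it. It fixes the interface and sends $x_3=1$ to $x_3=-1$. So $\eta_-(t)$ is an orientation-reversing diffeomorphism of $\Omega$ onto $\VV_t$, uniformly bi-Lipschitz.

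We regard $H$ as a function on $\Omega$ through $\eta_-$. It is slow and Lipschitz. From now on we include $H$ with $U$ in \eqref{N0}, so that it has order $0$. In integrals over $\VV_t$, the symbols $\nabla$ and $\iota$ refer to $\eta_-$. The two maps have the same horizontal part $\eta'$.

Let $F(B,H)$ be a smooth function that agrees with the right side of \eqref{slope} on the closure of the set of values taken on the interface. Put
\[
\lambda=(1-y_3)F(B,H),\qquad\vartheta=d\eta^3-\lambda\cdot d\eta' .
\]
The function $\lambda$ is slow, Lipschitz and of order $0$. The form $\vartheta$ is slow, $d\vartheta$ is bounded, and $\vartheta$ pulls back to zero on $\Gamma_0$ and $\Gamma_1$.

For a $1$-form $f$ define
\[
\|f\|_{(\eps)}^2=\min_{g\in H^1_0(\Omega)}\big(\eps^{-2}\|g\|^2+\|f-dg\|^2\big).
\]
The minimizer $g=G_\eps f$ depends linearly on $f$. Set
\begin{equation}\label{N1v}
\NN_1(t)=\sup\big\{\eps^{-m}\|\Delta\vartheta(t')\|_{(\eps)}:\ |I|=L,\ \eps\le\eps_0,\ T/10\le t'\le t\big\}.
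\end{equation}

With the averages from \eqref{calderon} for $l=L$, define
\[
\chi=\int_0^{\eps_0}\sum_{|I|=L}A_{I,\mu}G_\mu\big((\mu Z)^IM_\mu\vartheta\big)\frac{d\mu}\mu,\qquad\alpha=\vartheta-d\chi .
\]
The pieces of $\chi$ at scale $\mu$ have norm at most $C\NN\mu^{m+1}$. By \eqref{calderon}, those of $\alpha$ have norm at most $C\NN\mu^m$. The proof of Lemma \ref{repro} now shows that
\begin{equation}\label{split}
\vartheta=d\chi+\alpha,\qquad\chi(t)\in H_0^1(\Omega)\text{ has order }1,\qquad\alpha\text{ has order }0 .
\end{equation}
We use this splitting only when $\vartheta$ is the underlined factor of a bracket.

For each block define the \emph{normal displacement}
\[
\psi=\Delta\eta^3-[\lambda\cdot\ul{\eta'}]-\Delta\chi .
\]
It vanishes on $\Gamma_1$. Since $\Delta\,d\eta^3=\Delta\vartheta+[\ul\lambda\cdot d\eta']+[\lambda\cdot\ul{d\eta'}]$, Lemma \ref{rules} gives
\begin{equation}\label{psi}
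\psi=\Delta\eta^3-\lambda\cdot\Delta\eta'-\Delta\chi+O(\eps^2e),\qquad d\psi=\Delta\alpha+\Delta\lambda\cdot d\eta'+O(\eps e).
\end{equation}
In particular $\psi=O(\eps e)$ and $d\psi=O(e)$.

On the vacuum side we replace $\vartheta$ by $d\eta_-^3-\lambda\cdot d\eta'$ and $\chi$ by $\chi-2y_3$. These still vanish on $\Gamma_0$ in the same sense, and $\alpha$ and $\psi$ are unchanged.

\subsection{Three identities}

For a vector field $Y$ on either side, write
\[
Y^\sharp=\Delta Y+Y\p_3\psi-(Y\cdot\nabla\psi)\,\ee .
\]
Let $Y_-=\frac12|H|^2\ee-H_3H$.

\begin{lem}\label{ident}
Let $\Delta$ be any block.
\begin{enumerate}
\item[(a)] There is a $2$-form $\varsigma$ with zero flux through $\p\Omega$ such that
\[
\varsigma=\iota_{\Delta\eta-\psi\ee}+O(\eps^2e),\qquad d\varsigma=\Delta V\,d\mm-\p_3\psi\,dx+O(\eps e).
\]
\item[(b)] If $v\in H^1(\Omega)$ vanishes on $\Gamma_1$, then each of the following is $O(\eps e\|dv\|)$:
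\[
\int_{\DD_t}B^\sharp\cdot\nabla v\,dx,\qquad\int_{\VV_t}H^\sharp\cdot\nabla v\,dx,
\]
\[
\int_\Omega v\,\Delta R_3\,d\mm-\int_{\DD_t}\Delta P\,\p_3v\,dx-\int_{\VV_t}Y_-^\sharp\cdot\nabla v\,dx .
\]
\item[(c)] There is $v_H\in H^1(\Omega)$, vanishing on $\Gamma_1$, with $\nabla v_H=\Delta H+O(\eps e)$ in $\VV_t$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We have $V\,d\mm=d\eta^1d\eta^2\vartheta$. Set
\[
\varsigma=[\ul{\eta^1}\,d\eta^2\,\vartheta]-[d\eta^1\,\ul{\eta^2}\,\vartheta]+[d\eta^1d\eta^2\,\ul\chi].
\]
Its flux vanishes because $\vartheta$ and $\chi$ pull back to zero. The brackets that contain $d\vartheta$ and an underlined $\eta^i$ are $O(\eps e)$. So Lemma \ref{rules} and \eqref{split} give
\[
\Delta V\,d\mm=d\varsigma+d\eta^1d\eta^2\,\Delta\alpha+O(\eps e).
\]
By \eqref{psi}, $d\eta^1d\eta^2\Delta\alpha=\p_3\psi\,dx+O(\eps e)$. The formula for $\varsigma$ follows from Lemma \ref{rules}(c) and the first part of \eqref{psi}.

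(b) Let $Y$ be a smooth function of $(U,H)$, viewed as a vector field on either side. Put $g=Y^3-\lambda\cdot Y'$. Then
\[
\iota_Y=(Y^1d\eta^2-Y^2d\eta^1)\,\vartheta+g\,d\eta^1d\eta^2 .
\]
For a term $f\,d\eta^i\,\vartheta$, Lemma \ref{rules} and \eqref{split} give
\[
\Delta(f\,d\eta^i\vartheta)=\Delta f\,d\eta^i\vartheta+f\,d\eta^i\Delta\alpha+d\big([f\,\ul{\eta^i}\,\vartheta]-[f\,d\eta^i\,\ul\chi]\big)+O(\eps e).
\]
The form under $d$ pulls back to zero on $\Gamma_0$. To the term $g\,d\eta^1d\eta^2$ we apply \eqref{Dform}, whose proof uses only that $g$ is Lipschitz and of order $0$. We then substitute
\[
\Delta\alpha=d\psi-\Delta\lambda\cdot d\eta'+O(\eps e),\qquad \Delta g=\Delta Y^3-\lambda\cdot\Delta Y'-\Delta\lambda\cdot Y'+O(\eps e).
\]
The terms with $\Delta\lambda$ cancel. Also $(Y^1d\eta^2-Y^2d\eta^1)\,d\psi=\iota_{Y^\sharp-\Delta Y}$. Therefore
\begin{equation}\label{flux}
\Delta\iota_Y=\iota_{Y^\sharp}+d\Pi_Y+O(\eps e),
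\end{equation}
where $\Pi_Y$ has the same pull-back to $\Gamma_0$ as $[g\,\ul{\eta^1}d\eta^2]-[g\,d\eta^1\ul{\eta^2}]$. By Stokes' theorem, $\int_\Omega d\Pi_Y\,dv$ depends linearly on the trace of $g$ on $\Gamma_0$, and on $Y$ in no other way.

For $Y=B$ and $Y=H$, this trace is zero, and $\iota_Y$ is closed with zero pull-back to $\Gamma_0$. So $\int\Delta\iota_Y\,dv=0$, and \eqref{flux} gives the first two estimates.

For the third, let $Y_+=P\ee$ in the plasma. Then $Y_+^\sharp=\Delta P\,\ee$ and $d\iota_{Y_+}=-R_3\,d\mm$. By \eqref{vac}, $d\iota_{Y_-}=0$, and both fields have $g=P$ on $\Gamma_0$. Hence $\iota_{Y_+}-\iota_{Y_-}$ pulls back to zero on $\Gamma_0$, and
\[
\int_\Omega\Delta(\iota_{Y_+}-\iota_{Y_-})\,dv=\int_\Omega v\,\Delta R_3\,d\mm .
\]
Insert \eqref{flux}. The contributions of $\Pi_{Y_\pm}$ cancel. Since $\eta_-$ reverses orientation, we obtain the third estimate.

(c) Let $H_0(t,x')$ be the horizontal part of $H$ on $x_3=-1$, extended independently of $x_3$. It is curl-free, and it is smooth up to $t=T$ because it is given by $\mathfrak J$. Lemma \ref{comp}, with $W=(t,\eta')$, gives $\Delta H_0=O(\eps e)$. Put $\tilde H=H-H_0$. The $1$-form
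\[
[\ul{\tilde H}\cdot d\eta_-]-[d\tilde H\cdot\ul{\eta_-}]=\Delta(\tilde H\cdot d\eta_-)-d[\tilde H\cdot\ul{\eta_-}]
\]
is closed and equals $\Delta H\cdot d\eta_-+O(\eps e)$. It pulls back to zero on $\Gamma_1$, where $\tilde H'=0$ and $\eta_-^3$ is constant. Since $\Omega$ retracts onto $\Gamma_1$, it is $dv_H$ for a function $v_H$ that vanishes on $\Gamma_1$.
\end{proof}

\subsection{The energy estimate}

\begin{prop}\label{Pvac}
For $|I|=L$, the energy $E=E_0+\frac12\int_{\VV_t}|\Delta H|^2dx$ satisfies $|dE/dt|\le Ce^2$.
\end{prop}

\begin{proof}
A dot marks an object formed with the block $\eps\p_t\Delta$ and then divided by $\eps$. Thus $\dot\psi=O(e)$ and $d\dot\psi=O(e/\eps)$.

Use \eqref{pair} with $\sigma=\dot\varsigma$. There is no boundary term. Together with \eqref{E0}, Lemma \ref{ident}(a), and the last estimate of Lemma \ref{ident}(b) with $v=\dot\psi$, this gives
\begin{align*}
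\frac{dE_0}{dt}&=\int_\Omega\dot\psi\,\Delta R_3\,d\mm-\int_{\DD_t}\Delta P\,\p_3\dot\psi\,dx+O(e^2)\\
&=\int_{\VV_t}Y_-^\sharp\cdot\nabla\dot\psi\,dx+O(e^2).
\end{align*}
By Lemma \ref{comp}, $\Delta Y_-=(H\cdot\Delta H)\ee-(\Delta H_3)H-H_3\Delta H+O(\eps e)$. The part of $Y_-$ along $\ee$ does not contribute to $Y_-^\sharp-\Delta Y_-$. Hence
\[
Y_-^\sharp=(H\cdot\Delta H)\ee-(\Delta H_3)H-H_3H^\sharp+O(\eps e).
\]
On the other hand, $\dot H^\sharp=\p_t\Delta H+H\p_3\dot\psi-(H\cdot\nabla\dot\psi)\ee$. It follows that
\[
\int_{\VV_t}Y_-^\sharp\cdot\nabla\dot\psi\,dx=\int_{\VV_t}\big(\dot H^\sharp-\p_t\Delta H\big)\cdot\Delta H\,dx-\int_{\VV_t}H_3H^\sharp\cdot\nabla\dot\psi\,dx+O(e^2).
\]
The last integral is $O(e^2)$, by Lemma \ref{ident}(b) with $v=H_3\dot\psi$. Next, $\dot H^\sharp=O(e/\eps)$, so parts (c) and (b) give
\[
\int_{\VV_t}\dot H^\sharp\cdot\Delta H\,dx=\int_{\VV_t}\dot H^\sharp\cdot\nabla v_H\,dx+O(e^2)=O(e^2).
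\]
What remains is $-\int_{\VV_t}\Delta H\cdot\p_t\Delta H\,dx$. The Jacobian of $\eta_-$ is slow, so the proposition follows.
\end{proof}

\subsection{Regularity of the interface}

\begin{prop}\label{PN1v}
For $|I|=L$, we have $\|\Delta\vartheta\|_{(\eps)}\le C(e_0+\eps e)$.
\end{prop}

\begin{proof}
View traces on the interface as functions of $x'\in\T^2$, and put
\[
|g|_\pm=\|(\eps^{-1}+|D'|)^{\pm1/2}g\|_{L^2(\T^2)} .
\]
Uniformly in $\eps$ and $t$, the norm $|\cdot|_+$ is equivalent to the trace norm for $\|v\|_\eps=\eps^{-1}\|v\|+\|dv\|$, from either side. Extensions can be taken to vanish on $\Gamma_1$. Lipschitz functions are bounded multipliers for $|\cdot|_\pm$. By \eqref{psi}, $|\psi|_+\le Ce$.

Test Lemma \ref{ident}(a) with a function $v$. The terms with $\psi$ combine into $-\int_{\DD_t}\p_3(\psi v)\,dx=\int_{\T^2}\psi v\,dx'$. The others are at most $C\eps(e_0+\eps e)\|v\|_\eps$. Thus
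\begin{equation}\label{low}
|\psi|_-\le C\eps(e_0+\eps e).
\end{equation}

Now let $Y$ be $B$ in the plasma or $H$ in the vacuum. For smooth $v$,
\[
(Y^\sharp-\Delta Y)\cdot\nabla v=\sum_{i=1,2}Y^i\big(\p_3(\psi\,\p_iv)-\p_i(\psi\,\p_3v)\big).
\]
Integrating by parts, the integral of this expression is
\[
\pm\int_{\T^2}\psi\,Y'\cdot\nabla'(v|_{x_3=\varphi})\,dx'+O(\|\psi\|\|dv\|).
\]
Lemma \ref{ident}(b) therefore gives $|\dive'(Y'\psi)|_-\le C(e_0+\eps e)$. Also $|\psi\dive'Y'|_-\le C\eps|\psi|_+\le C\eps e$. So $B'\cdot\nabla'\psi$ and $H'\cdot\nabla'\psi$ have norm $|\cdot|_-$ at most $C(e_0+\eps e)$.

By \eqref{noncol}, $\nabla'\psi$ is a combination of these two with Lipschitz coefficients. With \eqref{low} we get
\[
|\psi|_+\le C\big(|\nabla'\psi|_-+\eps^{-1}|\psi|_-\big)\le C(e_0+\eps e).
\]
Let $\tilde\psi$ have the same boundary values as $\psi$, with $\|\tilde\psi\|_\eps\le C|\psi|_+$. Put $g=\psi+\Delta\chi-\tilde\psi\in H_0^1(\Omega)$. Since $\psi+\Delta\chi=\Delta\eta^3-[\lambda\cdot\ul{\eta'}]=O(\eps e_0)$, we have $\|g\|\le C\eps(e_0+\eps e)$. By \eqref{psi},
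\[
\Delta\vartheta-dg=d\tilde\psi-\Delta\lambda\cdot d\eta'+O(\eps e)=O(e_0+\eps e).\qedhere
\]
\end{proof}

\section{Recovery of all derivatives and proofs of the theorems}\label{S7}

\subsection{Closing the estimates}

\begin{prop}\label{Pclose}
Under the hypotheses of Theorem \ref{T1} or Theorem \ref{T2}, $\sup_{t<T}\NN(t)<\infty$ for every $m\ge4$.
\end{prop}

\begin{proof}
Consider the quantities under the suprema that define $\NN_0$ and $\NN_1$. For $t'\le t_0$ they are at most $C_*$ by smoothness. For $\eps\ge\eps_1$ they are at most $C_*$ by \eqref{basic}. In the remaining range, integrate Proposition \ref{Pwall} or \ref{Pvac} from $t_0$ and use \eqref{delta}. This gives
\[
\NN_0\le C_*+C\delta^{1/2}\NN .
\]
Proposition \ref{PN1} or \ref{PN1v} gives
\[
\NN_1\le C_*+C\NN_0+C\delta^{1/2}\NN .
\]
The constant $C$ does not depend on $t_0$ or $\eps_1$, and $\NN(t)$ is finite for $t<T$. Choose $\delta$ small and absorb the terms containing it.
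\end{proof}

\subsection{Proof of Theorems \ref{T1} and \ref{T2}}\label{S72}

For a non-integer $s>0$, let $(\mathrm H_s)$ be the statement that every $Z^\gamma U$, and every $Z^\gamma H$ in the plasma-vacuum case, is bounded in $C^s(\overline\Omega)$ for $T/2\le t<T$.

\begin{lem}\label{interp}
If $U$, and $H$ when present, belong to $L^1(0,T;C^{s'}(\overline\Omega))$, then $(\mathrm H_s)$ holds for all $s<s'$.
\end{lem}

\begin{proof}
The pieces in \eqref{calderon} satisfy
\begin{equation}\label{pieces}
\|Z^\gamma U_\mu\|\le C\NN\mu^{m-|\gamma|},\qquad\|Z^\gamma U_\mu\|_{C^{s'}}\le C\mu^{-|\gamma|-1}\int_0^t\|U\|_{C^{s'}}dt' .
\end{equation}
There is $r>0$ with $\|f\|_{C^s}\le C\|f\|^r\|f\|_{C^{s'}}^{1-r}$. For $m$ large, Proposition \ref{Pclose} then gives $\|Z^\gamma U_\mu\|_{C^s}\le C\mu$. Integrate in $\mu$. The same argument applies to $H$.
\end{proof}

Thus $(\mathrm H_{3/4})$ holds. We shall prove that $(\mathrm H_s)$ implies a bound for $U$ and $H$ in $C^{1+s}(\overline\Omega)$. By Lemma \ref{interp} this gives $(\mathrm H_{s+1/2})$. By induction all derivatives of $U$ and $H$ in $(t,y)$ are bounded, and the theorems follow.

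So assume $(\mathrm H_s)$. The map $\eta$ is bounded in $C^{\max(1,s)}$, so Eulerian and Lagrangian $C^s$ norms are equivalent. Since $\nabla_y\eta$ is continuous up to $t=T$, the map $\eta(t)$ is injective on balls of a fixed radius. All Eulerian norms below are taken in these local charts. Put
\[
\Lambda(t)=2+\sup_{T/2\le t'\le t}\ \max_{|\gamma|\le2}\|Z^\gamma U(t')\|_{C^s}.
\]

\paragraph{The elliptic estimate.}
The normal $n$ is a smooth function of $\eta$ on a wall, of $R$ on a free surface, and of $(B,H)$ on a plasma-vacuum interface. Hence $n$ and $Zn$ are bounded in $C^s$, and the boundary is uniformly of class $C^{1+s}$. On such a domain every vector field $v$ satisfies
\begin{equation}\label{schauder}
\|v\|_{C^{1+s}}\le C\big(\|\dive v\|_{C^s}+\|\curl v\|_{C^s}+\|n\cdot\nabla_{\tan}v\|_{C^s(\p\DD_t)}+\|v\|_{L^\infty}\big),
\end{equation}
where $n\cdot\nabla_{\tan}v$ is the tangential covector $\tau\mapsto n\cdot\nabla_\tau v$.

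We recall why. In a half-space the Laplacian of $v$ is $\nabla\dive v-\curl\curl v$. The component $v_3$ solves a Dirichlet problem. The other two solve Neumann problems, because $\p_3v_i$ differs from $\p_iv_3$ by a component of $\curl v$. So \eqref{schauder} follows there from the Schauder estimates. In general, write the boundary locally as a graph $x_3=g(x')$ with $\|\nabla g\|_{L^\infty}$ small, and flatten it. The interior and boundary operators change by terms of the form $\nabla g\,\nabla v$. These are absorbed by the product estimate in $C^s$ and interpolation.

Differentiating the boundary identity $n\cdot d\eta=0$ gives $n\cdot d(Z\eta)=-Zn\cdot d\eta$. So $n\cdot\nabla_{\tan}u$ and $n\cdot\nabla_{\tan}h$ are bounded in $C^s$. So are
\[
\dive u=\p_t\log V,\qquad\dive h=X\log V,\qquad\nabla P=-\rho R .
\]
Let $\omega=\curl u$, $j=\curl B$ and $w=(\omega,j,\nabla S)$. By \eqref{dB} and \eqref{curlK},
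\begin{equation}\label{jh}
j=\KK\curl h-\kappa\rho\,Xh\times B-\rho R\times K_1+\nabla S\times K_2 .
\end{equation}
Apply \eqref{schauder} to $u$ and $h$, and recall that $V$ is a function of $(h,P,S)$. The products produce lower order terms of size $\Lambda^C\|U\|_{C^1}$, which we absorb by interpolation. The result is
\begin{equation}\label{ell}
\|U\|_{C^{1+s}}\le C\|w\|_{C^s}+C\Lambda^C .
\end{equation}

\paragraph{The vorticity and the current.}
Take the curl of $\p_tu-XB=-V\nabla P$ and of $\p_th=Xu$, and differentiate \eqref{jh} in time. We obtain
\begin{equation}\label{wave}
\p_t\omega-Xj=f_1,\qquad\p_tj-\KK X\omega=f_2,\qquad\p_t\nabla S=f_3 .
\end{equation}
Each $f_i$ is a quadratic form in $\nabla U$ with coefficients depending on $U$, plus a smooth function of $U$ times a polynomial in $ZU$ and $Z^2U$. The product estimate and the inequality $\|U\|_{C^1}\|U\|_{C^s}\le C\|U\|_{L^\infty}\|U\|_{C^{1+s}}$ give
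\begin{equation}\label{source}
\|f\|_{C^s}\le C\BB\|U\|_{C^{1+s}}+C\Lambda^C .
\end{equation}

\begin{lem}\label{prop}
Smooth solutions of the linear system \eqref{wave} with $f=0$ satisfy
\[
\|w(t)\|_{C^s}\le C\exp\Big(C\int_{t'}^t\BB\Big)\|w(t')\|_{C^s}\qquad(t'\le t).
\]
\end{lem}

\begin{proof}
We first prove the estimate in $L^\infty$. The last component of $w$ is constant in time, and so is all of $w$ at zeros of $X$. The set $\{X\neq0\}$ is invariant under the flow of $X$. On it, write $\KK=c_1^2\pi_1+c_2^2\pi_2$, where $\pi_1$ and $\pi_2$ are the orthogonal projections onto $h$ and $h^\perp$.

We have $\p_th=h\cdot\nabla u$ and $Xh=h\cdot\nabla h$. Hence $|Zh|\le C\BB|h|$, and $|Z\pi_i|\le C\BB$ even near the zeros of $h$. Consequently
\[
\big|(\p_t\mp c_iX)\,\pi_i(j\pm c_i\omega)\big|\le C\BB|w| .
\]
The fields $\p_t\mp c_iX$ are tangent to the boundary. Integration along them and Gr\"onwall's inequality give the $L^\infty$ estimate.

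The Eulerian gradient $\nabla w$ solves the same system with a source bounded by $C\BB|\nabla w|$. This gives the estimate in $C^1$, and interpolation gives it for $0<s<1$.

For $s>1$, differentiate up to $\lfloor s\rfloor$ times in $y$. The field $X$ is smooth and $\KK$ is bounded in $C^s$. So the commutators are bounded by $C\|w\|_{C^s}$ in $C^{s-\lfloor s\rfloor}$, and the previous case applies.
\end{proof}

Combining \eqref{ell}, \eqref{source}, Duhamel's formula and Gr\"onwall's inequality, we get the Eulerian bound
\begin{equation}\label{gain}
\|U(t)\|_{C^{1+s}}\le C\Lambda(t)^C\exp\Big(C\int_0^t\BB\Big).
\end{equation}
The equation $\p_t\nabla_y\eta=(\nabla u)\nabla_y\eta$ then bounds $\eta$ in $C^{1+s}$. So $U$ is bounded in $C^{1+s}(\overline\Omega)$. This completes the induction step for Theorem \ref{T1}. The limit $\eta(T)$ is an immersion because $(\nabla_y\eta)^{-1}$ is bounded, and $a(T)>0$ because $\log a$ is bounded.

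\paragraph{The vacuum field.}
Near $x_3=-1$ the components $H_1$ and $H_2$ are bounded harmonic functions with smooth boundary values. So $H$ is bounded in every spatial H\"older norm there.

The Laplacian of $Q=\frac12|H|^2$ is $|\nabla H|^2$. This is bounded, and it is bounded in $C^{s-1}$ if $s>1$. On the interface $Q=P$, which is bounded in $C^{1+s}$. By the Schauder estimate for the Dirichlet problem, $\nabla Q$ is bounded in $C^s$. On the interface,
\[
n\cdot\nabla_HH=n\cdot\nabla Q,\qquad n\cdot\nabla_BH=\rho\,n\cdot XH ,
\]
and both are bounded in $C^s$. By \eqref{noncol}, so is $n\cdot\nabla_{\tan}H$. Now \eqref{schauder}, localized away from $x_3=-1$, bounds $H$ in $C^{1+s}$. Since $\eta_-$ is bounded in $C^{1+s}$, the same holds on $\Omega$.

This completes the induction step for Theorem \ref{T2}. In the end $\eta$ and $\eta_-$ are smooth up to $t=T$, and so is $\varphi$. \qed

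\subsection{Proof of Theorem \ref{T3}}\label{S73}

Here $\int_0^T\BB$ is not known to be finite, and we must check that the constants do not depend on it. Since $\dive u\in L^1_tL^\infty_x$, the density is bounded above and below. So $U$ stays in a compact set, and \eqref{basic} holds with the Eulerian gradient in place of $dU$.

For a function $f$ on $[0,T)$, extended by zero to negative times, let $f^*(t)=\sup_{r>0}r^{-1}\int_{t-r}^t|f|$. Put $\mathcal Y(t)=\int_0^t\BB^*$, which is finite for $t<T$. Take $m=40$. Since there are only walls, $\NN=\NN_0$.

We claim that Proposition \ref{Pwall} holds with a constant independent of $\mathcal Y$. In the wall case Lemmas \ref{repro} and \ref{comp} are applied only to functions. For functions their proofs use only the invariance of $\mm$, the bound on $U$, and $|ZU|\le C\BB$.

If $\beta>1$, then $|dE/dt|\le C(\BB+\eps^{-1})e^2\le Cbe^2$ directly. Suppose that $\beta\le1$. All the objects in Proposition \ref{Pwall} are independent of the choice of Lagrangian labels, so we may assume that $\eta(t)$ is the identity. On $[t-10\eps,t]$, the matrix $\nabla_y\eta$ and its inverse are then bounded by $\exp(C\beta)$. Choose $t'\in[t-\eps,t]$ with $\BB(t')\le\beta/\eps$. The flow $\Phi_r$ is conjugate by $\eta(t')$ to the flow of $h(t')$, so it is uniformly bi-Lipschitz for $|r|\le10\eps$. These are the only properties of the labels used in \eqref{slow}, Lemmas \ref{rules} and \ref{good}, and the wall case of Proposition \ref{Pwall}. The claim follows.

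Since $b\le C\BB^*$, we obtain $\NN(t)^2\le C+C\int_{T/2}^t\BB^*\NN^2$. Hence $\NN\le C\exp(C\mathcal Y)$.

Return to the original labels. There $\nabla_y\eta$ and its inverse are bounded by $C\exp(C\mathcal Y)$. Use \eqref{pieces} with $s'=1$ and $|\gamma|\le2$, together with $\|f\|_{C^{3/4}}\le C\|f\|^{1/10}\|f\|_{C^1}^{9/10}$. The resulting power of $\mu$ is at least $(38-27)/10>0$. So $\Lambda\le C\exp(C\mathcal Y)$ for $s=3/4$, in Eulerian norms.

The domain is fixed and smooth. For $s=3/4$, the constants in \eqref{ell}, \eqref{source} and Lemma \ref{prop} therefore do not depend on $\mathcal Y$. By \eqref{gain},
\begin{equation}\label{expY}
\|U(t)\|_{C^{7/4}}\le C\exp(C\mathcal Y(t)).
\end{equation}

For a vector field $v$ tangent to the boundary of a smooth bounded domain, we use the standard inequality
\[
\|\nabla v\|_{L^\infty}\le C\big(1+\|(v,\dive v,\curl v)\|_{L^\infty}\big)\log\big(2+\|v\|_{C^{7/4}}\big);
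\]
compare \cite{Ferrari}. It follows from the $L^r$ div-curl estimate, whose constant is $O(r)$ for $r\ge2$, and from $\|\nabla v\|_{L^\infty}\le C\varrho^{-3/r}\|\nabla v\|_{L^r}+C\varrho^{3/4}\|v\|_{C^{7/4}}$. One takes $\varrho^{-3/4}=2+\|v\|_{C^{7/4}}$ and $r=2+\log(1/\varrho)$.

Applied to $u$ and $B$, this inequality and \eqref{expY} give $\BB\le C\mathcal W\,(1+\mathcal Y)$. Since $\mathcal Y$ is nondecreasing,
\[
\mathcal Y'=\BB^*\le C(1+\mathcal Y)\,\mathcal W^* .
\]
By the Hardy--Littlewood maximal theorem, $\mathcal W\in L\log L(0,T)$ implies $\mathcal W^*\in L^1(0,T)$. So $\mathcal Y$ is bounded and $\int_0^T\BB<\infty$. Theorem \ref{T1} now applies. \qed

\end{document}
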